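\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fp}{\mathbb{F}_p}

\title{Frobenius splitting and extensions of twisted strict polynomial functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
We give a short elementary proof of the formula
$\Ext^*(F^{(r)},G^{(r)})\simeq\Ext^*(F,G(E_r\otimes I))$ for arbitrary strict polynomial functors $F$ and $G$. The formula contains Cha{\l}upnik's isomorphism and Touz\'e's collapsing theorem.

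The proof writes down a single projective resolution of $F^{(1)}$. It rests on a count of Jordan blocks and on a splitting of the Frobenius map of Schur algebras, given by a product of minors. Both ingredients are proved in full.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\kk$ of characteristic $p>0$, and let $\PP_\kk$ be Friedlander and Suslin's category of strict polynomial functors over $\kk$ \cite{FS}. Its extension groups compute extensions between polynomial representations of $GL_n$ for large $n$. A basic problem is to describe how these groups change when each functor $F$ is replaced by its Frobenius twist $F^{(r)}=F\circ I^{(r)}$.

The answer involves the graded vector space $E_r$ with one basis vector in each of the degrees $0,2,\dots,2p^r-2$. Write $G_{E_r}$ for the graded functor $V\mapsto G(E_r\otimes V)$. For a tensor product $S^\mu$ of symmetric powers, Cha{\l}upnik \cite[Thm 4.3]{C1} found a natural isomorphism
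\[\Ext^*(F^{(r)},S^{\mu\,(r)})\simeq\Hom(F,S^\mu_{E_r}).\tag{$*$}\]
Touz\'e derived $(*)$ from Troesch's complexes \cite[Thm 4.6]{T1}, and deduced from it the twisting spectral sequence
\[E_2^{i,t}=\Ext^i(F,G^t_{E_r})\Longrightarrow\Ext^{i+t}(F^{(r)},G^{(r)}).\]
His main new theorem \cite[Thm 8.11]{T1} identifies the abutment with the second page when $G$, or the dual of $F$, has an `$r$-twist compatible' coresolution. We prove this theorem with the hypothesis removed, and we obtain $(*)$ as a special case.

\begin{theorem}\label{thm-main}
For all $r\ge0$ and all $F,G\in\PP_\kk$ there are isomorphisms, natural in $F$ and $G$,
\[\Ext^j(F^{(r)},G^{(r)})\;\simeq\;\bigoplus_{i+t=j}\Ext^i(F,G^t_{E_r})\;\simeq\;\bigoplus_{i+t=j}\Ext^i(F^t_{E_r},G).\]
The twisting spectral sequence collapses at the second page.
\end{theorem}

The general statement is known. The collapsing was conjectured in \cite[Conj.~8.1]{T1}, and we know of two kinds of proofs. The first \cite{C2,T3} starts from Touz\'e's universal classes in the cohomology of $GL_n$, whose construction is itself a substantial theorem. The second \cite{T2,vdK} is the shortest known to us. It takes Troesch's theorem as given, introduces a derived adjoint of the twist, and shows that a certain complex becomes formal after one more twist. The extra twist is then removed by the injectivity of twisting on the rational cohomology of reductive groups.

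\bigskip

Our proof needs no derived adjoint, bifunctor, universal class or cohomology of algebraic groups, and twist injectivity comes out as a corollary. Beyond the foundations of $\PP_\kk$ recalled in section \ref{sec-background}, it uses two facts.
\begin{itemize}
\item The twist of a standard projective has an explicit resolution, on which the Schur algebra $S(n,pd)$ acts. This is the case $r=1$ of Troesch's theorem \cite{Tr}. We prove it by counting Jordan blocks.
\item The Frobenius map $S(n,pd)\to S(n,d)$ has a multiplicative section. We construct one from a product of minors.
\end{itemize}
The section turns Troesch's resolution into a complex of $S(n,d)$-modules. Tensoring it with a free resolution of the module $F(\kk^n)$ gives a projective resolution of $F^{(1)}$, from which the formula is read off.

The plan of assembling Troesch resolutions into a bicomplex is Touz\'e's \cite[\S8]{T1}. He reduced his conjecture to the problem of lifting differentials so that they still square to zero. The existence of a section is due to Fayers and Martin for $n=2$, and to McGerty in general \cite[Thm 4.5 and \S5]{McG}, who uses Lusztig's quantum Frobenius map. Gros and Kaneda \cite{GK} obtained an analogue for distribution algebras. Our contribution is the observation that such a section solves the lifting problem, together with a direct construction of it.

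\bigskip

Section \ref{sec-background} fixes notation. Sections \ref{sec-Troesch} and \ref{sec-split} are independent of each other and prove the two facts above. Theorem \ref{thm-main} is proved in section \ref{sec-collapse}. As an application, section \ref{sec-FFT} recovers the cohomological fundamental theorems of \cite{T1}. We do not discuss whether our isomorphisms are compatible with cup products.

\section{Background and notations}\label{sec-background}

\subsection{Notations}
Vector spaces of parameters, values of functors and modules over Schur algebras are finite dimensional. The linear dual of $V$ is $V^\vee$, and the dual of a functor is $F^\sharp(V)=F(V^\vee)^\vee$. Undecorated $\Hom$ and $\Ext$ groups between functors are taken in $\PP_\kk$. They vanish between homogeneous functors of different degrees, so we work in the subcategory $\PP_d$ of homogeneous functors of degree $d$.

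If $Z$ is a graded vector space, let $\mathbb{G}_m$ act on $Z^i$ with weight $i$. The functor $G_Z:V\mapsto G(Z\otimes V)$ is then the direct sum of its weight spaces $G_Z^t$. With this convention, $Z^{(r)}$ is $Z$ with all degrees multiplied by $p^r$, and
\begin{equation}\label{eq-param}
(G^{(r)})_Z=(G_{Z^{(r)}})^{(r)},\qquad (G_Z)_{Z'}=G_{Z\otimes Z'}.
\end{equation}

\subsection{Schur algebras}
The Schur algebra $S(n,d)=\Gamma^d(\End_\kk(\kk^n))$ is the dual of the space of forms of degree $d$ in the entries $x_{ij}$ of an $n\times n$ matrix $x$. Evaluation at a matrix $g$ is the element $g^{\otimes d}$, and $(gh)^{\otimes d}=g^{\otimes d}h^{\otimes d}$. Left and right multiplication by $g^{\otimes d}$ are the transposes of the substitutions $f(x)\mapsto f(gx)$ and $f(x)\mapsto f(xg)$.

Put $\Gamma^{d,U}(V)=\Gamma^d(\Hom_\kk(U,V))$. For $U=\kk^n$, the algebra $S(n,d)$ acts on the right on $\Gamma^{d,U}$, and on the left on $G(U)$ for each $G\in\PP_d$. We use two foundational results.
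\begin{itemize}
\item[(Y)] The Yoneda lemma \cite[Thm 2.10]{FS}. For $G\in\PP_d$ we have $\Hom(\Gamma^{d,U},G)=G(U)$, compatibly with the actions of $\Gamma^d(\End_\kk(U))$. The $\Gamma^{d,U}$ are projective generators of $\PP_d$, and the $S^d_U$ are injective cogenerators.
\item[(E)] If $U=\kk^n$ with $n\ge d$, then $F\mapsto F(U)$ is an equivalence from $\PP_d$ to the category of $S(n,d)$-modules \cite[Thm 3.2]{FS}. Its inverse is $M\mapsto\Gamma^{d,U}\otimes_{S(n,d)}M$.
\end{itemize}

\subsection{Frobenius twists}
Let $\Fr$ be the $\kk$-algebra endomorphism of $\kk[x_{ij}]$ given by $x_{ij}\mapsto x_{ij}^p$. Its transpose is a morphism of algebras
\[v:S(n,pd)\to S(n,d).\]
For $U=\kk^n$, we identify $U^{(1)}$ with $U$ by means of the standard basis. By definition of the twist, the $S(n,pd)$-module $G^{(1)}(U)$ is then $G(U)$, with the action pulled back along $v$.

\section{Troesch resolutions}\label{sec-Troesch}

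The aim of this section is proposition \ref{prop-res}. The complexes are Troesch's \cite{Tr}. The proof of their exactness is modelled on the study by Almkvist and Fossum \cite{AF} of symmetric powers of representations of $\mathbb{Z}/p$.

\subsection{Recollections on $p$-complexes}
Here a $p$-complex is a finite dimensional, nonnegatively graded vector space $M$ with an operator $\delta$ of degree $1$ such that $\delta^p=0$. It is a module over $R=\kk[\delta]/(\delta^p)$. On tensor products and on symmetric and exterior powers, $\delta$ acts by the Leibniz rule, without signs.

Let $c(M)$ be the number of Jordan blocks of $\delta$ of size less than $p$. Thus $M$ is free over $R$ if and only if $c(M)=0$. We need three standard facts.
\begin{itemize}
\item[(a)] If $M$ is free, so is $M\otimes M'$. Indeed, as $y$ runs over a basis of $M'$, the vectors $\delta^j(1\otimes y)$ with $0\le j<p$ form a basis of $R\otimes M'$, by triangularity.
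\item[(b)] If $0\to M'\to M\to M''\to0$ is exact and $M$ is free, then $c(M')=c(M'')$. This follows from Schanuel's lemma, by comparison with a sum of the sequences $0\to R/(\delta^{p-j})\to R\to R/(\delta^j)\to0$.
\item[(c)] If $M$ is free, then $\ker\delta=\mathrm{im}\,\delta^{p-1}$ and $\ker\delta^{p-1}=\mathrm{im}\,\delta$. Hence the following \emph{contraction} of $M$ is exact:
\[0\to M^0\xrightarrow{\delta}M^1\xrightarrow{\delta^{p-1}}M^p\xrightarrow{\delta}M^{p+1}\xrightarrow{\delta^{p-1}}M^{2p}\to\cdots.\]
\end{itemize}
In the contraction of any $p$-complex $M$, we place $M^{pi}$ in degree $2i$ and $M^{pi+1}$ in degree $2i+1$.

\subsection{Symmetric powers of a Jordan block}
Let $N$ be the free $p$-complex with basis $h_0,\dots,h_{p-1}$, where $h_i=\delta^ih_0$ has degree $i$.

\begin{lemma}\label{lm-sym}
If $p\nmid m$, then $S^m(N)$ is free. If $p\mid m$, it is the direct sum of the line $\kk h_0^m$ and a free $p$-complex.
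\end{lemma}

\begin{proof}
For $m>0$ the Koszul complex is an exact sequence of $R$-modules
\[0\to\Lambda^p(N)\otimes S^{m-p}(N)\to\cdots\to\Lambda^1(N)\otimes S^{m-1}(N)\to S^m(N)\to0,\]
where negative symmetric powers are zero. For $0<i<p$, the module $\Lambda^i(N)$ is a direct summand of $N^{\otimes i}$, because $i!$ is invertible. So all the inner terms are free by (a). As $\Lambda^p(N)$ is a line, (b) gives $c(S^m(N))=c(S^{m-p}(N))$. Hence $c(S^m(N))$ is $1$ if $p\mid m$, and $0$ otherwise.

If $p\mid m$, then $\delta(h_0^m)=0$. So $S^m(N)$ is the direct sum, as a $p$-complex, of its degree zero part $\kk h_0^m$ and its part of positive degree. The first summand accounts for the only block of size less than $p$.
\end{proof}

\begin{lemma}\label{lm-Troesch}
For every vector space $W$, the contraction $T(W)$ of $S^{pd}(N\otimes W)$ is a coresolution of $S^d(W^{(1)})$. The augmentation is the $p$-th power map $S^d(W^{(1)})\to S^{pd}(W)=T^0(W)$.
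\end{lemma}

\begin{proof}
A basis $w_1,\dots,w_q$ of $W$ splits the $p$-complex $S^{pd}(N\otimes W)$ as the sum of the $S^{\mu_1}(N)\otimes\cdots\otimes S^{\mu_q}(N)$ with $\sum\mu_i=pd$. By lemma \ref{lm-sym} and (a), such a summand is free unless $p$ divides every $\mu_i$. In that case it is the sum of a free $p$-complex and the line spanned by $\prod(h_0\otimes w_i)^{\mu_i}$. These lines span the image of $S^d(W^{(1)})$, so (c) gives the result.
\end{proof}

\subsection{Projective resolutions}

\begin{proposition}\label{prop-res}
Let $U=\kk^n$ and $d\ge0$. There is a bounded complex $X_*$ of direct summands of $\Gamma^{pd,N\otimes U}$, carrying a right action of $S(n,pd)$, with the following properties.
\begin{itemize}
\item[(i)] $X_*$ is an equivariant resolution of $(\Gamma^{d,U})^{(1)}$, on which $S(n,pd)$ acts through $v$.
\item[(ii)] For $G\in\PP_d$, the complex $\Hom(X_*,G^{(1)})$ has zero differential. It is naturally isomorphic to the graded module $G(E_1\otimes U)$, on which $S(n,pd)$ acts through $v$.
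\end{itemize}
\end{proposition}

\begin{proof}
The operator $\delta$ and the $p$-th power map are morphisms of strict polynomial functors of $W$. So $X_*(V)=T(U\otimes V^\vee)^\vee$ is a complex in $\PP_{pd}$, on which $S(n,pd)$ acts through the parameter $U$. Its terms are graded pieces of
\[S^{pd}(N\otimes U\otimes V^\vee)^\vee=\Gamma^{pd,N\otimes U}(V).\]
By lemma \ref{lm-Troesch} it resolves $\Gamma^d(\Hom_\kk(U^{(1)},V^{(1)}))$, which proves (i).

By (Y), there is an equivariant isomorphism of graded spaces
\[\Hom(\Gamma^{pd,N\otimes U},G^{(1)})=G^{(1)}(N\otimes U)=G(N^{(1)}\otimes U^{(1)}).\]
The space $N^{(1)}$ lies in degrees $0,p,\dots,p(p-1)$, so the right-hand side lies in degrees divisible by $p$. Hence $\Hom(X_*,G^{(1)})$ vanishes in odd degrees. The contraction moves degree $pi$ to degree $2i$, which turns $N^{(1)}$ into $E_1$. This proves (ii).
\end{proof}

\section{Splitting the Frobenius map}\label{sec-split}

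\begin{proposition}\label{prop-split}
For all $n\ge1$ and $d\ge0$ there is a linear map $s:S(n,d)\to S(n,pd)$ such that $s(bc)=s(b)s(c)$ for all $b,c$, and $v\circ s=\Id$.
\end{proposition}

We do not require $s(1)=1$. The polynomial $\sigma$ in the proof defines a standard Frobenius splitting of the space of matrices; see for instance \cite{Kn}. Step 2 is an explicit instance of Mathieu's notion of a canonical splitting \cite[Ch.~4]{BK}. No result from that theory is used.

\begin{proof}
Everything is defined over $\Fp$, so we may assume $\kk=\Fp$. Let $\OO=\Fp[x_{ij}]$.

{\bf Step 1: a linear section.}
Put $D=\prod_{i,j}(-\partial_{ij}^{\,p-1})$, where $\partial_{ij}=\partial/\partial x_{ij}$. In one variable, $-\partial^{p-1}$ sends $x^{pk+p-1}$ to $x^{pk}$ and kills the other monomials. Hence $D=\Fr\circ\tau$ for a unique linear map $\tau:\OO\to\OO$, and $\tau(f^pf')=f\tau(f')$.

For each of the $2n-1$ diagonals $j-i=\text{const}$ of the matrix $x$, take the minor formed by the rows and columns which meet this diagonal. Let $\sigma$ be the product of these minors. Their sets of rows are the intervals
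\begin{equation}\label{eq-intervals}
[1,1],\ [1,2],\ \dots,\ [1,n],\ [2,n],\ \dots,\ [n,n],
\end{equation}
each occurring once, and the same is true of their sets of columns.

In the lexicographic order with $x_{11}>x_{12}>\dots>x_{nn}$, the leading term of a minor is the product of its diagonal entries. So the homogeneous polynomial $\sigma^{p-1}$ has leading term $\prod x_{ij}^{p-1}$, and $\tau(\sigma^{p-1})=1$. Therefore the map
\[\phi(f)=\tau(\sigma^{p-1}f)\]
sends forms of degree $pd$ to forms of degree $d$, and $\phi\circ\Fr=\Id$. Its transpose $s_0:S(n,d)\to S(n,pd)$ satisfies $v\circ s_0=\Id$.

{\bf Step 2: elementary matrices.}
Fix $i,j$ with $|i-j|=1$. Let $g(t)$ be the identity matrix with an extra entry $t$ in position $(i,j)$, and write
\[g(t)^{\otimes d}=\sum_k b_kt^k,\qquad g(t)^{\otimes pd}=\sum_k a_kt^k.\]
We claim that for all $c\in S(n,d)$ and all $k$,
\begin{equation}\label{eq-equiv}
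a_{pk}\,s_0(c)=s_0(b_kc),\qquad s_0(c)\,a_{pk}=s_0(cb_k).
\end{equation}

Extend all maps $\Fp[t]$-linearly to $\OO[t]$, and put $(L_tf)(x)=f(g(t)x)$. This substitution adds $t$ times row $j$ to row $i$. By the chain rule, $\partial_{jl}L_t=L_t(\partial_{jl}+t\partial_{il})$ for every $l$, and the other partial derivatives commute with $L_t$. Since $\partial_{il}^{\,p}=0$, we have
\[\partial_{il}^{\,p-1}(\partial_{jl}+t\partial_{il})^{p-1}=\partial_{il}^{\,p-1}\partial_{jl}^{\,p-1},\]
so $DL_t=L_tD$. As $L_t\circ\Fr=\Fr\circ L_{t^p}$ and $\Fr$ is injective, it follows that $\tau L_t=L_{t^p}\tau$.

Exactly one of the intervals \eqref{eq-intervals} contains $i$ but not $j$. So the row operation changes only one factor of $\sigma$, and $L_{-t}\sigma=\sigma+t\sigma'$ for some $\sigma'\in\OO$. For $f\in\OO$ we obtain
\begin{align*}
\phi(L_tf)&=\tau L_t\big((\sigma+t\sigma')^{p-1}f\big)\\
&=L_{t^p}\big(\phi(f)+tf_1+\dots+t^{p-1}f_{p-1}\big)
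\end{align*}
with $f_1,\dots,f_{p-1}\in\OO$. Thus $\phi(L_tf)$ and $L_{t^p}\phi(f)$ have the same coefficient of $t^{pk}$. The transpose of this statement is the first identity of \eqref{eq-equiv}. The same computation with columns gives the second.

{\bf Step 3: multiplicativity.}
Consider the elements $b\in S(n,d)$ for which there exists $\widehat b\in S(n,pd)$ with
\[\widehat b\,s_0(c)=s_0(bc)\quad\text{and}\quad s_0(c)\,\widehat b=s_0(cb)\qquad\text{for all }c.\]
They form a subalgebra, which contains all the $b_k$ by step 2. We check that it is the whole of $S(n,d)$. After extending scalars to $\overline{\mathbb{F}}_p$, it contains $g(t)^{\otimes d}$ for all values of $t$. The matrices $g(t)$ generate $SL_n$, so it contains $g^{\otimes d}$ for all $g\in SL_n$, and by scaling for all $g\in GL_n$. These elements span the Schur algebra, because no nonzero polynomial vanishes on $GL_n(\overline{\mathbb{F}}_p)$.

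Put $z=s_0(1)$. For all $b$ we have $s_0(b)=\widehat bz=z\widehat b$. Hence $z$ commutes with $s_0(b)$, and $s_0(b)s_0(c)=z\,s_0(bc)$. As $S(n,pd)$ is a finite ring, $z^m$ is idempotent for some $m\ge1$. Set $s(b)=z^{m-1}s_0(b)=z^m\widehat b$. Then
\[s(b)s(c)=z^{2m-1}s_0(bc)=z^m s(bc)=s(bc).\]
Finally $v(z)=1$, so $v\circ s=v\circ s_0=\Id$.
\end{proof}

\begin{example}
For $n=2$ we have $\sigma=x_{12}x_{21}(x_{11}x_{22}-x_{12}x_{21})$. Denote the basis dual to the monomials by matrices of exponents, a matrix with a negative entry standing for zero. Then $z$ is already idempotent, and
\[s\begin{bmatrix}a&b\\c&e\end{bmatrix}=\sum_{k=0}^{p-1}\begin{bmatrix}pa+k&pb-k\\pc-k&pe+k\end{bmatrix}.\]
This is the embedding of Fayers and Martin recalled in \cite[\S5.3]{McG}.
\end{example}

\section{The collapsing theorem}\label{sec-collapse}

\subsection{Proof of theorem \ref{thm-main}}
We may assume that $F,G\in\PP_d$. The case $r=0$ is trivial.

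{\bf Step 1: one twist.}
Fix $n\ge\max\{d,1\}$, and put $U=\kk^n$ and $A=S(n,d)$. Take $X_*$ from proposition \ref{prop-res} and $s$ from proposition \ref{prop-split}. The idempotent $s(1)$ cuts out a direct summand
\[Y_*=X_*\,s(1),\]
which is a complex of projectives with a right action of $A$ through $s$. Because $v\circ s=\Id$, proposition \ref{prop-res} gives the following.
\begin{itemize}
\item[(i)] $Y_*$ is an $A$-equivariant resolution of $(\Gamma^{d,U})^{(1)}$.
\item[(ii)] $\Hom(Y_*,G^{(1)})$ is the graded $A$-module $G(E_1\otimes U)$, with zero differential.
\end{itemize}

Let $P_*$ be a resolution of $F(U)$ by free $A$-modules of finite rank. By (E), $Q_*=\Gamma^{d,U}\otimes_AP_*$ is a resolution of $F$, so $Q_*^{(1)}$ is a resolution of $F^{(1)}$. By (i), $Y_*\otimes_AP_k$ is a projective resolution of $Q_k^{(1)}$ for each $k$. Hence $\Tot(Y_*\otimes_AP_*)$ is a projective resolution of $F^{(1)}$. By (ii),
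\[\Hom(Y_t\otimes_AP_i,G^{(1)})=\Hom_A\big(P_i,\Hom(Y_t,G^{(1)})\big)=\Hom_A\big(P_i,G^t_{E_1}(U)\big),\]
and the differential in the direction of $t$ is zero. Taking cohomology and using (E), we obtain
\[\Ext^j(F^{(1)},G^{(1)})\simeq\bigoplus_{i+t=j}\Ext^i_A\big(F(U),G^t_{E_1}(U)\big)=\bigoplus_{i+t=j}\Ext^i(F,G^t_{E_1}).\]

Every identification is natural in $G$. A morphism $F\to F'$ lifts to a chain map $P_*\to P'_*$, and tensoring this with $Y_*$ lifts $F^{(1)}\to F'^{(1)}$. So the isomorphism is also natural in $F$.

{\bf Step 2: several twists.}
Assume the first isomorphism of the theorem for $r$. Apply step 1 to $F^{(r)}$ and $G^{(r)}$, and use \eqref{eq-param}. With total degrees throughout, we get natural isomorphisms
\[\Ext^*(F^{(r+1)},G^{(r+1)})\simeq\Ext^*\big(F^{(r)},(G_{E_1^{(r)}})^{(r)}\big)\simeq\Ext^*\big(F,G_{E_1^{(r)}\otimes E_r}\big).\]
Now $E_1^{(r)}\otimes E_r$ has one basis vector in each degree $2(ip^r+j)$ with $0\le i<p$ and $0\le j<p^r$, so it is $E_{r+1}$. By induction, the first isomorphism holds for all $r$.

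The second isomorphism follows by applying the first to the pair $(G^\sharp,F^\sharp)$. Indeed, duality is an exact anti-equivalence which commutes with twists, and the dual of $(F^\sharp)^t_{E_r}$ is $F^t_{E_r}$.

{\bf Step 3: the spectral sequence.}
Let $J^*$ be an injective coresolution of $G$. The twisting spectral sequence is the hypercohomology spectral sequence
\[E_1^{i,t}=\Ext^t(F^{(r)},J^{i\,(r)})\Longrightarrow\Ext^{i+t}(F^{(r)},G^{(r)}).\]
The functor $J\mapsto J^t_{E_r}$ is exact, and it preserves injectives because $(S^d_W)_{E_r}=S^d_{W\otimes E_r}$. So step 2 identifies the complex $E_1^{*,t}$ with $\Hom(F,(J^*)^t_{E_r})$, and $E_2^{i,t}=\Ext^i(F,G^t_{E_r})$. By step 2 again, the second page and the abutment have the same finite dimension in each total degree. Hence all later differentials vanish.\qed

\subsection{Classical results revisited}
Taking $G$ injective or $F$ projective in theorem \ref{thm-main} gives the following statement, which is \cite[Thm 4.6]{T1}. Here $\Gamma^\mu$ denotes a tensor product of divided powers.

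\begin{corollary}
There are graded isomorphisms, natural in both functors,
\[\Ext^*(F^{(r)},S^{\mu\,(r)})\simeq\Hom(F,S^\mu_{E_r}),\qquad
\Ext^*(\Gamma^{\mu\,(r)},G^{(r)})\simeq\Hom(\Gamma^\mu_{E_r},G).\]
In particular $\Ext^*(I^{(r)},I^{(r)})\simeq E_r$.
\end{corollary}

\begin{corollary}
The twisting map $\Ext^*(F^{(r)},G^{(r)})\to\Ext^*(F^{(r+1)},G^{(r+1)})$ corresponds, under the first isomorphism of theorem \ref{thm-main}, to the map induced by the inclusion $E_r\subset E_{r+1}$. In particular it is split injective.
\end{corollary}

\begin{proof}
For $r=0$, the twisting map is induced by the composite
\[\Hom(Q_*,G)\to\Hom(Q_*^{(1)},G^{(1)})\to\Hom(\Tot(Y_*\otimes_AP_*),G^{(1)}).\]
The augmentation $X_0=\Gamma^{pd,U}\to(\Gamma^{d,U})^{(1)}$ sends $\Id_U^{\otimes pd}$ to $\Id_U^{\otimes d}$. By (Y), the composite is therefore the inclusion of the summand $t=0$. The general case follows from the construction in step 2 and naturality in $G$.
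\end{proof}

\section{The fundamental theorems}\label{sec-FFT}

We end by deducing \cite[Thm 6.15]{T1}. Only this section involves rational cohomology, and it uses two further published results.
\begin{itemize}
\item[(R)] For all $n$ and $d$, the extension groups between two $S(n,d)$-modules agree with their extension groups as rational $GL_n$-modules \cite[Cor 3.12.1]{FS}.
\item[(K)] Let $G_1\in\PP_{d_1}$ and $G_2\in\PP_{d_2}$. The cup product and the comultiplication of divided powers induce an isomorphism \cite[Thm 1.7]{FFSS}
\[\bigotimes_{i=1,2}\Ext^*\big((\Gamma^{d_i,U})^{(r)},G_i^{(r)}\big)\simeq\Ext^*\big((\Gamma^{d_1+d_2,U})^{(r)},(G_1\otimes G_2)^{(r)}\big).\]
\end{itemize}

\begin{corollary}
Let $V=(\kk^n)^{(r)}$, and let $k,\ell\ge1$ satisfy $n\ge p^r\min\{k,\ell\}$. Then $H^*(GL_n,S^*(V^{\vee\,\oplus k}\oplus V^{\oplus\ell}))$ is the symmetric algebra on its subspace
\[H^*(GL_n,V^{\vee\,\oplus k}\otimes V^{\oplus\ell})\simeq\kk^k\otimes\kk^\ell\otimes E_r.\]
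\end{corollary}

\begin{proof}
{\bf Step 1.} Call $F$ good if the evaluation map
\[\Ext^*(F,G)\to\Ext^*_{GL_n}(F(\kk^n),G(\kk^n))\]
is bijective for all $G$. Direct summands of good functors are good. By the five lemma, so are functors with a finite resolution by good functors.

The value of $\Gamma^{d,\kk^n}$ on $\kk^n$ is the free module $S(n,d)$. So (Y) and (R) show that this functor is good, and hence so are its summands $\Gamma^{d,\kk^q}$ for $q\le n$. Twisting proposition \ref{prop-res}(i) gives a finite resolution of $(\Gamma^{d,\kk^q})^{(j)}$ by summands of $(\Gamma^{pd,\kk^{pq}})^{(j-1)}$. By induction on $j$, the functor $(\Gamma^{d,\kk^q})^{(j)}$ is good whenever $p^jq\le n$.

{\bf Step 2.} The automorphism $g\mapsto{}^tg^{-1}$ exchanges $V$ and $V^\vee$, so we may assume $k\le\ell$. Only the weight zero part for the scalar matrices contributes to cohomology. By step 1, our algebra is therefore the direct sum of the spaces
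\[C_d=\Ext^*_{GL_n}\big(\Gamma^d(V^{\oplus k}),S^d(V^{\oplus\ell})\big)=\Ext^*\big((\Gamma^{d,\kk^k})^{(r)},(S^d_{\kk^\ell})^{(r)}\big).\]
Theorem \ref{thm-main} and (Y) give an isomorphism, natural in $G\in\PP_d$,
\[\Ext^*\big((\Gamma^{d,\kk^k})^{(r)},G^{(r)}\big)\simeq G(E_r\otimes\kk^k).\]
So $C_d\simeq S^d(\kk^k\otimes\kk^\ell\otimes E_r)$ as a graded space. In particular the algebra lies in even degrees and is commutative.

The product $C_1^{\otimes d}\to C_d$ is an iterate of the isomorphism (K), followed by the map induced by the surjection $(\otimes^d)_{\kk^\ell}\to S^d_{\kk^\ell}$. The latter map is onto by naturality in $G$. Hence $S^d(C_1)\to C_d$ is onto, and it is bijective because the dimensions agree.
\end{proof}

\begin{thebibliography}{FFSS}

\bibitem[AF]{AF} G.~Almkvist, R.~Fossum, \emph{Decomposition of exterior and symmetric powers of indecomposable $\mathbb{Z}/p\mathbb{Z}$-modules in characteristic $p$ and relations to invariants}, Lecture Notes in Math. 641, Springer, 1978, 1--111.

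\bibitem[BK]{BK} M.~Brion, S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[C1]{C1} M.~Cha{\l}upnik, \emph{Extensions of strict polynomial functors}, Ann. Sci. \'Ec. Norm. Sup\'er. 38 (2005), 773--792.

\bibitem[C2]{C2} M.~Cha{\l}upnik, \emph{Derived Kan extension for strict polynomial functors}, Int. Math. Res. Not. (2015); arXiv:1106.3362.

\bibitem[FFSS]{FFSS} V.~Franjou, E.~Friedlander, A.~Scorichenko, A.~Suslin, \emph{General linear and functor cohomology over finite fields}, Ann. of Math. 150 (1999), 663--728.

\bibitem[FS]{FS} E.~Friedlander, A.~Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. 127 (1997), 209--270.

\bibitem[GK]{GK} M.~Gros, M.~Kaneda, \emph{Contraction par Frobenius de $G$-modules}, Ann. Inst. Fourier 61 (2011), 2507--2542.

\bibitem[Kn]{Kn} A.~Knutson, \emph{Frobenius splitting, point-counting, and degeneration}, arXiv:0911.4941.

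\bibitem[McG]{McG} K.~McGerty, \emph{Generalized $q$-Schur algebras and quantum Frobenius}, Adv. Math. 214 (2007); arXiv:math/0511697.

\bibitem[T1]{T1} A.~Touz\'e, \emph{Troesch complexes and extensions of strict polynomial functors}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012), 53--99; arXiv:1005.3133.

\bibitem[T2]{T2} A.~Touz\'e, \emph{A construction of the universal classes for algebraic groups with the twisting spectral sequence}, Transform. Groups 18 (2013); arXiv:1106.6183.

\bibitem[T3]{T3} A.~Touz\'e, \emph{Cohomology of algebraic groups with coefficients in twisted representations}, arXiv:1810.01631.

\bibitem[Tr]{Tr} A.~Troesch, \emph{Une r\'esolution injective des puissances sym\'etriques tordues}, Ann. Inst. Fourier 55 (2005), 1587--1634.

\bibitem[vdK]{vdK} W.~van der Kallen, \emph{Lectures on bifunctors and finite generation of rational cohomology algebras}, arXiv:1208.3097.

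\end{thebibliography}

\end{document}
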